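\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mb}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Derivatives of $Q$-valued $C^1$ Harmonic Functions]{A Short Proof that $Q$-valued $C^1$ Harmonic Functions Have Dirichlet Minimising Derivatives}
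\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanbury recently proved that if $w$ is a $Q$-valued $C^1$ harmonic function, then $Dw$ locally minimises the Dirichlet energy and branches exactly where $w$ does. That proof uses the rectifiability theory for Dirichlet minimisers to show that branch sets have zero $2$-capacity. We give a short proof which uses no capacity and quotes no regularity or unique continuation theorem for multi-valued functions. It rests on carrying the subharmonicity of $|Dw|^2$ through an induction on $Q$. The argument applies to continuous multi-valued harmonic fields, with or without a potential, and shows directly that the branch set has codimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{$Q$-valued $C^1$ Harmonic Functions}
Fix $n\geq2$ and $k,Q\geq1$. The \emph{regular set} $\CR_w$ of a $Q$-valued function $w$ is the union of the open balls on which $w=\sum_{\ell=1}^Q\mb{w_\ell}$ for some single-valued $C^1$ functions $w_\ell$. The rest of the domain is the \emph{branch set} $\B_w$. Following \cite{Sta26}, a $Q$-valued $C^1$ function $w$ is called \emph{harmonic} if near each point of $\CR_w$ the $w_\ell$ can be chosen harmonic. Nothing is assumed about the size of $\B_w$, and no equation is imposed across it.

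Our purpose is to give a simpler proof of the following result:

\begin{thm}[{Stanbury \cite[Theorem 1.1]{Sta26}}]\label{thm: main}
Every $Q$-valued $C^1$ harmonic function $w:B_1(0)\to\A_Q(\R^k)$ has a locally Dirichlet minimising derivative $Dw$, and satisfies $\B_w=\B_{Dw}$.
\end{thm}

Two-valued $C^{1,\alpha}$ harmonic functions were studied earlier by Simon--Wickramasekera \cite{SW16} and Krummel--Wickramasekera \cite{KW13}, and two-valued harmonic $1$-forms by Taubes \cite{Tau14}. For general $Q$, Luchese \cite{Luc26a,Luc26b} proved that a $C^1$ Dirichlet stationary function has a Dirichlet stationary, H\"older continuous derivative. Stationarity, however, is a condition across the branch set.

The only previous proof of Theorem \ref{thm: main} that we know of is the one in \cite{Sta26}. It is an induction on $Q$ in which a Bochner inequality is extended across branch sets of lower multiplicity. This requires those sets to have zero $2$-capacity, which is obtained from the deep structure theorems of \cite{DLMSV18,KW17}. The proof also uses the $W^{2,2}$ calculus of \cite{Luc26a} and a unique continuation theorem for minimisers from \cite{DLMSV18}. We need none of these.

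We work with the derivative alone. A smooth map $g$ from an open subset of $\R^n$ to $\R^{k\times n}$ is a \emph{harmonic field} if each of its rows has a symmetric, trace-free Jacobian matrix. Equivalently, on each ball in its domain, $g$ is the derivative of a harmonic function. Let $\Omega\subseteq\R^n$ be open. For continuous $G:\Omega\to\A_Q(\R^{k\times n})$, put
$$
U_G:=\{x\in\Omega:\text{the number of distinct values of $G$ is constant near }x\},\qquad \Sigma_G:=\Omega\setminus U_G.
$$
Near a point of $U_G$ we have $G=\sum_jm_j\mb{g_j}$, with $g_j$ continuous and pairwise distinct at every point. We call the $g_j$ the \emph{sheets} of $G$.

\begin{defn}
A continuous map $G:\Omega\to\A_Q(\R^{k\times n})$ is a \emph{$Q$-valued harmonic field} if its sheets near every point of $U_G$ are harmonic fields.
\end{defn}

We will deduce Theorem \ref{thm: main} from the following:

\begin{thm}\label{thm: fields}
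Every $Q$-valued harmonic field $G$ is locally Dirichlet minimising, and $\dim_\CH\Sigma_G\leq n-2$.
\end{thm}

The idea is to prove by induction that $|G|^2$ is subharmonic. Let $F$ be the average-free part of $G$. Away from its zeros, $F$ splits into fields with fewer values, so $|F|^2$ is subharmonic there. At a zero, the sub-mean value inequality is trivial. Thus $\Delta|F|^2$ is a Radon measure, and this bounds the energy of $F$ without any cut-off near a branch set. From then on, the only equations to be extended across singular sets are of first order, and for these $\CH^{n-1}$-null sets are removable.

\begin{remark}
We record the scope of the argument and its sources.
\begin{itemize}[leftmargin=2em]
\item[(a)] The proof gives $\B_w\subseteq\Sigma_{Dw}$, hence $\dim_\CH\B_w\leq n-2$. Whether this bound can be reached without a $2$-capacity statement is left open in \cite[Section 1.1]{Sta26}. The $C^{1,\alpha}$ and rectifiability corollaries drawn there still require the regularity theory for minimisers.
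\item[(b)] We keep from \cite{Sta26} the plan of inducting on $Q$ and treating the average last. The null Lagrangian comparison in Proposition \ref{prop: minimising} is that of \cite[Proposition 2.4]{Sta26}. An inductive Bochner inequality and the structure \eqref{eq: hodge} appear, for stationary functions, in \cite{Luc26a}. Extending a subharmonic function across a zero set is the classical device from the proof of Rad\'o's theorem.
\item[(c)] Proposition \ref{prop: zeros} is a special case of Almgren's dimension estimate \cite{Alm00} (see \cite[Proposition 3.22]{DLS11}). We include a direct proof with no blow-up argument. It combines the comparison of two points of pinched frequency, as in \cite[Section 4]{DLMSV18}, with the matrix inequality of Stein and Weiss \cite{SW60}, which \cite{Luc26a} also applies to multi-valued Hessians.
\item[(d)] The three lemmas below are essentially known. Lemma \ref{lem: removable} is classical, Lemma \ref{lem: stokes} is a form of Stokes' theorem (cf.~\cite[Theorem 2.1]{DLS15} and \cite[Lemma 3.9]{Luc26a}), and Lemma \ref{lem: integration} is a variant of \cite[Proposition 2.6]{Luc26a}.
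\end{itemize}
\end{remark}

\subsection{Preliminaries}
We write $\A_Q(\R^m)$ for the space of unordered $Q$-tuples in $\R^m$, and $\G$ for its usual metric. For $F=\sum_\ell\mb{F^\ell}$ we set
$$
|F|^2:=\sum_\ell|F^\ell|^2,\qquad F_a:=\frac1Q\sum_\ell F^\ell,\qquad F_f:=\sum_\ell\mb{F^\ell-F_a},\qquad Z_F:=\{|F|=0\}.
$$
Suppose $F$ is continuous and $F(x)=\sum_jm_j\mb{P_j}$ with the $P_j$ distinct. On a small ball about $x$, $F$ \emph{splits} as $\sum_jF_j$, where the $F_j$ are continuous and $m_j$-valued, with values in disjoint neighbourhoods of the $P_j$. The $F_j$ are Lipschitz if $F$ is. If $x\in U_F$, this splitting produces the sheets, and any continuous single-valued selection of $F$ coincides near $x$ with one sheet. If $F_a\equiv0$ and $x\notin Z_F$, the splitting has at least two terms.

As in \cite{Sta26}, a function $w:\Omega\to\A_Q(\R^k)$ is $C^1$ if at every $x$ there are $L^\ell_x\in\R^{k\times n}$ with
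\begin{equation}\label{eq: expansion}
\G\Bigl(w(x+h),\sum_\ell\mb{w^\ell(x)+L_x^\ell h}\Bigr)=o(|h|),
\end{equation}
and the $1$-jet $j_1w(x):=\sum_\ell\mb{(w^\ell(x),L^\ell_x)}$ is continuous.\footnote{The jet is determined by \eqref{eq: expansion}. Given two expansions and $e\in\R^n$, some permutation matches the pairs $(w^\ell(x),L^\ell_xe)$. Since $\R^n$ is not a finite union of proper subspaces, one permutation works for all $e$.} Its derivative is $Dw(x):=\sum_\ell\mb{L^\ell_x}$.

A measurable $F$ belongs to $W^{1,2}_{\rm loc}(\Omega;\A_Q(\R^m))$ if the functions $\G(F,T)$, $T\in\A_Q(\R^m)$, belong to $W^{1,2}_{\rm loc}(\Omega)$ and have partial derivatives bounded by a single $L^2_{\rm loc}$ function \cite[Definition 0.5]{DLS11}. A map $G\in W^{1,2}_{\rm loc}$ is \emph{locally Dirichlet minimising} if $\int_K|DG|^2\leq\int_K|DF|^2$ whenever $K\subset\Omega$ is compact and $F\in W^{1,2}_{\rm loc}$ equals $G$ off $K$. This covers every competitor with the same trace as $G$ on a ball $B\Subset\Omega$, since it can be extended by $G$.

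We quote only the following foundational facts about $Q$-valued functions.
\begin{itemize}[leftmargin=3em]
\item[(F1)] A $W^{1,2}_{\rm loc}$ map $F$ is approximately differentiable a.e., the chain rule holds, and the energy density is $|DF|^2=\sum_\ell|DF^\ell|^2$ \cite[Chapter 2]{DLS11}. In particular, two such maps have the same differentials a.e.\ on the set where they agree.
\item[(F2)] If $F\in W^{1,2}$ on a ball, there are maps $F_t$ with $\Lip(F_t)\leq Ct$ such that, as $t\to\infty$, $\CH^n(\{F_t\neq F\})=o(t^{-2})$ and $\G(F_t,F)\to0$ in $L^2$ \cite[Proposition 4.4]{DLS11}.
\item[(F3)] A locally Dirichlet minimising $G$ satisfies the first variation identities
$$
\int_{B_r}|DG|^2=\int_{\partial B_r}\sum_\ell G^\ell\cdot\partial_rG^\ell,\qquad (n-2)\int_{B_r}|DG|^2=r\int_{\partial B_r}\bigl(|DG|^2-2|\partial_rG|^2\bigr)
$$
on $B_r=B_r(x)$, for every $x\in\Omega$ and a.e.\ $r<d(x):=\dist(x,\partial\Omega)$ \cite[Proposition 3.2]{DLS11}.
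\end{itemize}

We will also use three elementary lemmas, which are proved in Appendix \ref{app}.

\begin{lem}\label{lem: removable}
Let $B$ be an open ball and let $S\subset B$ be relatively closed with $\CH^{n-1}(S)=0$. Then $B\setminus S$ is connected. Moreover, a continuous $g:B\to\R^{k\times n}$ which is a harmonic field on $B\setminus S$ is a harmonic field on $B$.
\end{lem}

\begin{lem}\label{lem: stokes}
Let $F\in W^{1,2}_{\rm loc}(\Omega;\A_Q(\R^m))$. Fix two coordinates of $\R^m$, and let $p^\ell,q^\ell$ be those coordinates of $F^\ell$. Then for all $i,j$ and all Lipschitz $\eta$ with compact support in $\Omega$,
\begin{equation}\label{eq: stokes}
\int\eta\sum_\ell\bigl(D_ip^\ell D_jq^\ell-D_jp^\ell D_iq^\ell\bigr)=\int\sum_\ell p^\ell\bigl(D_j\eta\,D_iq^\ell-D_i\eta\,D_jq^\ell\bigr).
\end{equation}
\end{lem}

\begin{lem}\label{lem: integration}
Let $V\subseteq\R^n$ be open and connected, and let $w\in C^1(V;\A_Q(\R^k))$. Suppose $Dw=\sum_jm_j\mb{g_j}$, where the $g_j$ are continuous and pairwise distinct at every point of $V$. Then
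$$
w=\sum_j\sum_{i=1}^{m_j}\mb{u_j+c_{ji}}
$$
for some constants $c_{ji}\in\R^k$ and some $u_j\in C^1(V;\R^k)$ with $Du_j=g_j$.
\end{lem}

\section{Fields with Subharmonic Squared Norm}

Throughout this section, $G$ is a $Q$-valued harmonic field on $\Omega$ which satisfies
\begin{equation}\label{eq: hyp}
|G|^2\text{ is subharmonic in }\Omega\qquad\text{and}\qquad\CH^{n-1}(\Sigma_G\setminus Z_G)=0.
\end{equation}
We denote the $\kappa$-th row of $G^\ell$ by $G^{\ell,\kappa}$.

\begin{prop}\label{prop: minimising}
The field $G$ belongs to $W^{1,2}_{\rm loc}$ and is locally Dirichlet minimising. Moreover,
\begin{equation}\label{eq: hodge}
\text{every $DG^{\ell,\kappa}$ is symmetric and trace-free a.e.\ in }\Omega.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi:=|DG|$ on $U_G$ and $\varphi:=0$ on $\Sigma_G$. The non-negative Radon measure $\Delta|G|^2$ has density $2\varphi^2$ on $U_G$, so $\varphi\in L^2_{\rm loc}(\Omega)$. By \eqref{eq: hyp}, almost every line parallel to a coordinate axis misses $\Sigma_G\setminus Z_G$. For each segment $[x,y]\subset\Omega$ of such a line,
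$$
\G(G(x),G(y))\leq\int_{[x,y]}\varphi\,d\CH^1.
$$
This is clear if the open segment lies in $U_G$. Otherwise $[x,y]$ has a first point $x'$ and a last point $y'$ in $Z_G$. We then apply the previous case to $[x,x']$ and $[y',y]$, and use $G(x')=G(y')$.

Hence each $\G(G,T)$ is absolutely continuous on almost every coordinate line, with derivative bounded by $\varphi$, and so $G\in W^{1,2}_{\rm loc}$. Property \eqref{eq: hodge} holds on $U_G$ by definition, and a.e.\ on $Z_G$ because $DG=0$ a.e.\ there. The rest of $\Omega$ is null.

For an $n\times n$ matrix $M$, let $\sigma(M):=\sum_{i,j}(M_{ii}M_{jj}-M_{ij}M_{ji})$. Then
$$
|M|^2+\sigma(M)=(\tr M)^2+\tfrac12|M-M^T|^2.
$$
Writing $\sigma(DF):=\sum_{\ell,\kappa}\sigma(DF^{\ell,\kappa})$, we get $|DF|^2\geq-\sigma(DF)$ for every $F\in W^{1,2}_{\rm loc}(\Omega;\A_Q(\R^{k\times n}))$, with equality for $G$. Suppose $F=G$ off a compact set $K$, and choose a non-negative $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. The right side of \eqref{eq: stokes} is the same for $F$ as for $G$, so
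$$
\int\eta|DG|^2=-\int\eta\,\sigma(DG)=-\int\eta\,\sigma(DF)\leq\int\eta|DF|^2.
$$
Cancelling the integrals over $\Omega\setminus K$ proves minimality.
\end{proof}

We next bound the zero set:

\begin{prop}\label{prop: zeros}
If $\Omega$ is connected and $G\not\equiv Q\mb0$, then $\dim_\CH Z_G\leq n-2$.
\end{prop}

\begin{proof}
\textbf{Step 1: Almgren's frequency.} For $x\in\Omega$ and $0<r<d(x)$, set
$$
E_x(r):=r^{2-n}\int_{B_r(x)}|DG|^2,\qquad H_x(r):=r^{1-n}\int_{\partial B_r(x)}|G|^2,
$$
and let $N_x:=E_x/H_x$ where $H_x>0$. These functions are locally absolutely continuous. By (F3), $rH_x'=2E_x$ and $rE_x'=2r^{3-n}\int_{\partial B_r(x)}|\partial_rG|^2$. Thus $H_x$ is non-decreasing. Expanding the square gives, for a.e.\ $r$ with $H_x(r)>0$ and all $\lambda\in\R$,
\begin{equation}\label{eq: frequency}
r^{1-n}\int_{\partial B_r(x)}\sum_\ell|r\partial_rG^\ell-\lambda G^\ell|^2=H_x\cdot\Bigl(\frac r2N_x'+(N_x-\lambda)^2\Bigr).
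\end{equation}
Taking $\lambda=N_x(r)$ shows that $N_x$ is non-decreasing. Since $r(\log H_x)'=2N_x$, if $H_x(R)>0$ then
\begin{equation}\label{eq: doubling}
H_x(r)\geq(r/R)^{2N_x(R)}H_x(R)\qquad\text{for }0<r\leq R.
\end{equation}
(This holds at first as long as $H_x(r)>0$, and then for all $r$ by continuity.) So if $G$ vanishes near $x$, it vanishes on $B_{d(x)}(x)$. The interior of $Z_G$ is therefore closed in $\Omega$, hence empty, and every $H_x$ is positive.

Fix $\eps\in(0,1)$ and put $s:=n-2+2\eps$. It suffices to prove that $\CH^s(Z_G)=0$.

\textbf{Step 2: Zeros with $N_x(0+)<\eps$.} At such a zero we cannot have $E_x(r)=O(r^{2\eps})$. Otherwise $rH_x'=2E_x$ and $H_x(0+)=0$ would give $H_x(r)=O(r^{2\eps})$, contradicting \eqref{eq: doubling} for small $R$. Hence $\limsup_{r\to0}r^{-s}\int_{B_r(x)}|DG|^2=\infty$. Since $|DG|^2\in L^1_{\rm loc}$, this happens only on an $\CH^s$-null set \cite[Section 2.4.3]{EG15}.

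\textbf{Step 3: Points with $\eps\leq N_x(0+)\leq\Lambda$.} Here $\Lambda$ is an arbitrary positive integer. Let $\delta\in(0,1/2)$ be a constant, to be chosen in terms of $n,\eps,\Lambda$. The points in question are covered by countably many sets of the form
$$
A:=\{x\in\Omega: d(x)>3\rho\text{ and }\lambda\leq N_x\leq\lambda+\delta\text{ on }(0,3\rho]\},\qquad\lambda\in[\eps,\Lambda],\ \rho>0.
$$
We show that $\CH^s(A)=0$. For $x\in A$ and $r\leq3\rho$, integrating \eqref{eq: frequency} gives
$$
\int_{B_r(x)}\sum_\ell|DG^\ell(y)(y-x)-\lambda G^\ell(y)|^2\,dy\leq\Bigl(\frac\delta2+\delta^2\Bigr)r^nH_x(r)\leq\frac\delta\eps\,r^2\int_{B_r(x)}|DG|^2.
$$
Now let $r\leq\rho$ and $x'\in A\cap B_r(x)$, and apply this bound on both $B_r(x)$ and $B_{2r}(x')$. The two expressions inside the norm differ by $DG^\ell(y)(x'-x)$, so
\begin{equation}\label{eq: two points}
\int_{B_r(x)}|D_{x'-x}G|^2\leq\frac{10\delta}\eps\,r^2\int_{B_{3r}(x)}|DG|^2\leq C\delta r^2\int_{B_r(x)}|DG|^2,
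\end{equation}
where $C=C(n,\eps,\Lambda)$. The last inequality follows from \eqref{eq: doubling} and $\eps H_x\leq E_x\leq(\Lambda+1)H_x$.

Each eigenvalue $\mu$ of a symmetric trace-free matrix $M$ is minus the sum of the others. Thus $\mu^2\leq(n-1)(|M|^2-\mu^2)$, that is, $\mu^2\leq(1-\frac1n)|M|^2$. By \eqref{eq: hodge}, the non-negative quadratic form
$$
q(e):=\int_{B_r(x)}|D_eG|^2\Big/\int_{B_r(x)}|DG|^2
$$
has all its eigenvalues at most $1-\frac1n$. Its trace is $1$, so its two largest eigenvalues are at least $n^{-2}$. If $P$ is the span of the other $n-2$ eigenvectors, then $\dist(e,P)^2\leq n^2q(e)$. By \eqref{eq: two points}, $A\cap B_r(x)$ therefore lies within distance $\theta r$ of $x+P$, where $\theta:=n\sqrt{C\delta}$.

When $\theta<1$, a maximal $\theta r$-separated subset of $A\cap B_r(x)$ has at most $c_n\theta^{2-n}$ points, by comparing volumes. So $A\cap B_r(x)$ is covered by that many balls of radius $\theta r$ centred in $A$. Choose $\delta$ so that $\theta<1$ and $c_n\theta^{2\eps}\leq1/2$. Iterating $j$ times, we cover $A\cap B_\rho(x)$ by balls of radius $\theta^j\rho$, and the $s$-th powers of their radii sum to at most $2^{-j}\rho^s$. Hence $\CH^s(A)=0$.
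\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{thm: fields}}
By Proposition \ref{prop: minimising}, it is enough to show that every $Q$-valued harmonic field $G$, on any open set $\Omega$, satisfies
\begin{equation}\label{eq: induction}
|G|^2\text{ is subharmonic}\qquad\text{and}\qquad\dim_\CH\Sigma_G\leq n-2.
\end{equation}
This is clear for $Q=1$, since then $U_G=\Omega$. Let $Q\geq2$ and assume \eqref{eq: induction} for fields with fewer than $Q$ values. Both assertions are local, so we may take $\Omega$ connected.

\textbf{Claim:} If a $Q$-valued harmonic field $F$ has at least two distinct values at $x$, then $F$ satisfies \eqref{eq: induction} near $x$.

On a ball about $x$, split $F=F_1+F_2$, with the values of $F_1$ and $F_2$ lying in disjoint sets. On $U_{F_1}\cap U_{F_2}\subseteq U_F$, the sheets of $F_1$ and $F_2$ are sheets of $F$, and so are harmonic fields. In particular, the restriction of $F_2$ to the open set $U_{F_1}$ is a multi-valued harmonic field. By induction, $\CH^{n-1}(\Sigma_{F_2}\cap U_{F_1})=0$. The sheets of $F_1$ are continuous, and are harmonic fields off this set, so Lemma \ref{lem: removable} shows that they are harmonic fields throughout $U_{F_1}$. Thus $F_1$ is a multi-valued harmonic field on the whole ball, and by symmetry so is $F_2$. Both satisfy \eqref{eq: induction} by induction. The claim follows, because on this ball $|F|^2=|F_1|^2+|F_2|^2$ and $\Sigma_F\subseteq\Sigma_{F_1}\cup\Sigma_{F_2}$.

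Now take $F:=G_f$, which is a $Q$-valued harmonic field with $\Sigma_F=\Sigma_G$. The claim applies at every point outside $Z_F$. Hence $\dim_\CH(\Sigma_F\setminus Z_F)\leq n-2$, and $|F|^2$ satisfies the sub-mean value inequality on small balls about each point outside $Z_F$. At points of $Z_F$ the same inequality holds because $|F|^2\geq0$. So $|F|^2$ is subharmonic in $\Omega$, and $F$ satisfies \eqref{eq: hyp}.

If $F\equiv Q\mb0$, then $\Sigma_G$ is empty. Otherwise $\dim_\CH Z_F\leq n-2$ by Proposition \ref{prop: zeros}. In either case $\dim_\CH\Sigma_G\leq n-2$. The average $G_a$ is continuous and is a harmonic field on $U_G$, so it is a harmonic field on $\Omega$ by Lemma \ref{lem: removable}. Therefore $|G|^2=|F|^2+Q|G_a|^2$ is subharmonic, which closes the induction. \qed

\subsection{Proof of Theorem \ref{thm: main}}
Let $G:=Dw$, which is continuous. Applying Lemma \ref{lem: integration} on small balls gives $U_G\subseteq\CR_w$. Near any point of $\CR_w$ we have $w=\sum_\ell\mb{h_\ell}$ with $h_\ell$ harmonic, and hence $G=\sum_\ell\mb{Dh_\ell}$. This shows that $\CR_w\subseteq\CR_{Dw}$. It also shows that near a point of $U_G$ every sheet of $G$ is one of the $Dh_\ell$. So $G$ is a $Q$-valued harmonic field. By Theorem \ref{thm: fields}, $Dw$ is locally Dirichlet minimising and $\dim_\CH\Sigma_G\leq n-2$.

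It remains to prove $\CR_{Dw}\subseteq\CR_w$. Suppose that $G=\sum_\ell\mb{f_\ell}$ on a ball $B$, with each $f_\ell$ continuous. The set $V:=B\setminus\Sigma_G$ is dense in $B$, and is connected by Lemma \ref{lem: removable}. Near each point of $V$, every $f_\ell$ is a sheet of $G$. This has two consequences. First, by Lemma \ref{lem: removable}, $f_\ell=Dh_\ell$ for a harmonic function $h_\ell$ on $B$. Second, each set $\{f_\ell=f_{\ell'}\}\cap V$ is open and closed in $V$, so any two of the $f_\ell$ agree either everywhere or nowhere in $V$.

Lemma \ref{lem: integration} therefore applies on $V$, and gives constants $c_\ell$ such that $w=\sum_\ell\mb{h_\ell+c_\ell}$ on $V$. By continuity this identity holds on $B$. Thus $B\subseteq\CR_w$, and $\B_w=\B_{Dw}$. \qed

\appendix
\section{Proofs of the Elementary Lemmas}\label{app}

\subsection{Proof of Lemma \ref{lem: removable}}
Let $\eta\in C_c^\infty(B)$. The compact set $S\cap\spt\eta$ can be covered by finitely many balls with $\sum r_i^{n-1}$ arbitrarily small. This yields Lipschitz functions $\chi_j$ which vanish near $S\cap\spt\eta$ and satisfy $\chi_j\to1$ in $W^{1,1}(B)$. Since $g$ is locally bounded, testing with $\eta\chi_j$ shows that the rows of $g$ are weakly divergence-free and curl-free in $B$. They are then weakly harmonic, and hence smooth.

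The same test functions show that the indicator function of a component of $B\setminus S$ has zero weak gradient in $B$. So there is only one component. \qed

\subsection{Proof of Lemma \ref{lem: stokes}}
By a partition of unity, we may assume that $\Omega$ is a ball and $F\in W^{1,2}(\Omega)$. The maps in (F2) satisfy
$$
\int_{\{F_t\neq F\}}\bigl(|F|^2+|DF|^2+|F_t|^2+|DF_t|^2\bigr)\to0,
$$
so we may also assume that $F$ is Lipschitz.

We induct on $Q$; for $Q=1$, mollify and integrate by parts. The summands in \eqref{eq: stokes} are bilinear in $(p^\ell,q^\ell)$, so each side equals its value for $F_f$ plus $Q$ times its value for $F_a$. We may therefore assume $F_a\equiv0$. Then $F$ splits near each point outside $Z_F$. By induction and a partition of unity, \eqref{eq: stokes} holds for test functions supported in $\Omega\setminus Z_F$.

Apply it to $\eta\chi_\eps$, where $\chi_\eps:=\min\{1,(|F|/\eps-1)_+\}$. Since $|F||D\chi_\eps|\leq2\Lip(F)$, the terms containing $D\chi_\eps$ are bounded by $C\CH^n(\{\eps<|F|<2\eps\})$, which tends to $0$ with $\eps$. The other terms converge to the two sides of \eqref{eq: stokes}, because $DF=0$ a.e.\ on $Z_F$. \qed

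\subsection{Proof of Lemma \ref{lem: integration}}
Let $w_j(x)$ be the sum of the $\mb{w^\ell(x)}$ over those $\ell$ with $L^\ell_x=g_j(x)$. Then $w=\sum_jw_j$. Each $w_j$ is continuous, since $j_1w$ is continuous and the $g_j$ are continuous and distinct.

Fix a segment $\gamma(t)=x+te$, $t\in[0,1]$, in $V$. Call $t\in(0,1)$ a \emph{crossing} if at $\gamma(t)$ there are $\ell,\ell'$ with $w^\ell=w^{\ell'}$ but $L^\ell e\neq L^{\ell'}e$. By \eqref{eq: expansion}, the number of distinct values of $w\circ\gamma$ has a strict local minimum at each crossing. A real function has at most countably many strict local minima, so the crossings are countable.

Suppose that $t\in(0,1)$ is not a crossing, and let $p$ be a value of $w_j(\gamma(t))$. Every $\ell$ with $w^\ell(\gamma(t))=p$ then has the same slope $L^\ell e=g_j(\gamma(t))e$. By \eqref{eq: expansion}, as $t'\to t$, all values of $w(\gamma(t'))$ near $p$ equal $p+(t'-t)g_j(\gamma(t))e+o(|t'-t|)$.

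Let $f(t)$ be the translate of $w_j(\gamma(t))$ by $-\int_0^tg_j(\gamma(\tau))e\,d\tau$. Since $w_j$ is continuous, we have just shown that $\G(f(t'),f(t))=o(|t'-t|)$ whenever $t$ is not a crossing. The continuous function $t\mapsto\G(f(t),f(0))$ thus has zero derivative outside a countable set, and so it vanishes identically.

Hence $w_j(x+e)$ is the translate of $w_j(x)$ by $\int_0^1g_j(x+\tau e)e\,d\tau$. It follows that $u_j:=(w_j)_a$ is $C^1$ with $Du_j=g_j$, and that $(w_j)_f$ is locally constant. As $V$ is connected, $(w_j)_f$ is constant. \qed

\end{document}
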